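\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A characterization of projective Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the separable projective Banach lattices, for every value of the lifting constant. Projectivity splits into a topological condition on the cone of real lattice homomorphisms and a metric condition, which alone determines the constant. For $1^+$-projectivity, the metric condition says that the unit ball is almost the solid convex hull of a sequence that becomes null under arbitrarily small deformations of the identity. We also find all Banach spaces $E$, separable or not, for which $FBL[E]$ is $1^+$-projective. Among spaces with the approximation property, they are the $\ell_1$-sums of spaces almost isometric to duals of subspaces of $c_0$.
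\end{abstract}

\maketitle

\section{Introduction}

Projective objects are usually easy to describe as retracts of free objects, and hard to recognize from their own structure. For Banach lattices, both notions are due to B.~de Pagter and A.~W.~Wickstead \cite{dPW}. Throughout, scalars are real and \emph{homomorphism} means Banach lattice homomorphism.

The free Banach lattice $FBL(A)$ over a set $A$ has generators $\delta_a$, $a\in A$, such that every bounded family $(x_a)$ in a Banach lattice is the image of $(\delta_a)$ under a unique homomorphism, whose norm is $\sup_a\|x_a\|$. The free Banach lattice $FBL[E]$ over a Banach space $E$ was constructed in \cite{ART}. It comes with a linear isometry $\delta_E\colon E\To FBL[E]$, and every operator from $E$ into a Banach lattice extends uniquely to a homomorphism on $FBL[E]$ with the same norm. Its elements are functions on $E^*$, and $FBL(A)=FBL[\ell_1(A)]$.

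A Banach lattice $P$ is \emph{$\lambda$-projective} if every homomorphism $T\colon P\To X/J$, where $J$ is a closed ideal of a Banach lattice $X$, lifts to a homomorphism $\hat T\colon P\To X$ with $\|\hat T\|\le\lambda\|T\|$. It is \emph{$\lambda^+$-projective} if it is $\lambda'$-projective for all $\lambda'>\lambda$, and \emph{$\infty$-projective} if it is $\lambda$-projective for some $\lambda$. The projective lattices of \cite{dPW} are the $1^+$-projective ones.

\bigskip

So far the problem of recognizing these lattices has been treated one class at a time. Finite-dimensional lattices, $\ell_1$ and $FBL(A)$ are $1^+$-projective \cite{dPW}. The lattice $C(K)$ is projective exactly when $K$ is an absolute neighbourhood retract (ANR) \cite{dPW,AMR}. Avil\'es, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{AMRR} proved that the free Banach lattice $FBL\langle\mathbb L\rangle$ over a lattice $\mathbb L$ is $\infty$-projective exactly when it is lattice isomorphic to such a $C(K)$. The question of which lattices $FBL[E]$ are projective was raised in \cite{AMR}, where the Schur property of $E$ was shown to be necessary. Further obstructions and permanence properties appear in \cite{KN,MT}.

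Our aim is to solve the recognition problem for all separable Banach lattices. In Section \ref{SecAR} we prove that such a lattice $P$ is $\lambda^+$-projective if and only if two conditions hold (Theorem \ref{ThmGeneral}). The first is that the cone of real homomorphisms on $P$ is an absolute extensor. For $C(K)$ this is the ANR condition. The second is an approximation property, which is trivial for $C(K)$ and is the only one that involves $\lambda$.

Section \ref{SecStructure} shows that $1^+$-projectivity forces a much more rigid form of the second condition (Theorem \ref{ThmStructure}). Up to $\eps$, the unit ball is the solid convex hull of a sequence $(y_k)$ for which there is a path of homomorphisms $\phi_t\colon P\To P$, starting at the identity, with
$$\phi_ty_k\le(1+\eps)y_k\qquad\text{and}\qquad \lim_k\phi_ty_k=0\quad(t>0).$$
Thus the picture provided by the unit vectors of $\ell_1$ and the diagonal operators is the general one.

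In Section \ref{SecFBL} we answer the question of \cite{AMR} for $1^+$-projectivity, with no separability assumption (Theorem \ref{ThmFBL}). The lattice $FBL[E]$ is $1^+$-projective if and only if $E$ is an $\ell_1$-sum of spaces almost isometric to duals of subspaces of $c_0$ and $\delta_E$ can be approximated by finite rank operators.

Section \ref{SectionApplications} contains applications. A separable $\infty$-projective lattice is either lattice isomorphic to $C(K)$ for an ANR $K$ or contains a complemented copy of $\ell_1$. There is a separable Schur space $E$ such that $FBL[E]$ is not $\infty$-projective, as asked in \cite{AMR}. For the Lipschitz-free space over a compact doubling metric space, projectivity of the free lattice is equivalent to pure unrectifiability.

Two questions are not settled here. We have no version of Theorems \ref{ThmGeneral} and \ref{ThmStructure} for nonseparable lattices. Also, although Theorem \ref{ThmGeneral} applies to $FBL[E]$ for separable $E$ and every $\lambda$, we translate it into classical properties of $E$ only for $\lambda=1$.

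\section{Relation between projectivity and absolute retracts}\label{SecAR}

We begin with the two notions that enter the characterization. For $u\in P_+$, let $P_u$ be the principal ideal generated by $u$, with the norm $\|x\|_u=\inf\{\alpha\ge0:|x|\le\alpha u\}$. By Kakutani's theorem $P_u$ is lattice isometric to a space $C(K)$, with $u$ corresponding to the constant $1$. Every countable subset of $P$ lies in some $P_u$. We write $B_P$ for the closed unit ball and $\ell_1^+$ for the positive cone of $\ell_1$.

\begin{defn}
Let $\Sigma(P)$ be the set of all homomorphisms $P\To\R$, with the weak$^*$ topology. We say that $\Sigma(P)$ is an \emph{absolute extensor} if every continuous map into $\Sigma(P)$ from a closed subset of a compact Hausdorff space $K$ extends continuously to $K$.
\end{defn}

\begin{defn}\label{DefDeformation}
A \emph{deformation} of $P$ is a family $(\phi_t)_{t\in[0,1]}$ of homomorphisms $P\To P$ such that $\phi_0=id_P$ and, for every $x\in P$, there is $u\in P_+$ for which $t\mapsto\phi_tx$ is a continuous map into $(P_u,\|\cdot\|_u)$.

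It is \emph{$\lambda$-summable} if there are a sequence $(x_l)$ in $B_P\cap P_+$ and integers $m(s)$, $0<s\le1$, with the following property. For every $x\in B_P$ there is $\mu\in\ell_1^+$ with $\|\mu\|_1\le\lambda$ and
\begin{equation}\label{EqSummable}
|\phi_tx|\le\sum_{l\le m(s)}\mu_lx_l\qquad\text{whenever }0<s\le t\le1.
\end{equation}
\end{defn}

The constant deformation of $C(K)$ is $1$-summable, with $x_1=1$. The space $\Sigma(C(K))$ is the open cone over $K$.

For $\mu\in\ell_1^+(A)$ and $B\subseteq A$, put
$$D\mu=\sum_{a\in A}\mu_a|\delta_a|\in FBL(A),\qquad\mu(B)=\sum_{a\in B}\mu_a .$$
Let $H_B\colon FBL(A)\To FBL(A)$ be the homomorphism that fixes $\delta_a$ for $a\in B$ and annihilates the other generators. These contractive projections converge pointwise to the identity along the finite sets $B$. We write $[m]=\{1,\dots,m\}$.

The next lemma is a form of the description of the unit ball of a free Banach lattice in \cite{Oik}.

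\begin{lem}\label{LemDom}
If $f\in FBL(A)$ and $\|f\|<r$, then $|f|\le D\mu$ for some $\mu\in\ell_1^+(A)$ with $\|\mu\|_1<r$.
\end{lem}

\begin{proof}
Let $V$ be the vector lattice generated by the $\delta_a$. For $f\in V$ let $p(f)$ be the infimum of $\|\mu\|_1$ over the finitely supported $\mu$ with $|f|\le D\mu$. This is a lattice norm with $p\ge\|\cdot\|$ and $p(\delta_a)\le1$. The universal property, applied to the completion of $(V,p)$, gives $p=\|\cdot\|$ on $V$. Now write an arbitrary $f$ as $\sum f_i$ with $f_i\in V$ and $\sum\|f_i\|<r$.
\end{proof}

\begin{lem}\label{LemStandard}
The homomorphisms given by $h_t\delta_l=(1-lt)^+\delta_l$ form a deformation of $FBL(\N)$.
\end{lem}

\begin{proof}
Let $w=\sum2^{-l}|\delta_l|$. If $f$ belongs to the vector lattice $V$ generated by the $\delta_l$, then $t\mapsto h_tf$ is Lipschitz for $\|\cdot\|_w$. In general, write $f=\sum f_i$ with $f_i\in V$, $|f_i|\le D\mu^i$ and $\sum i\|\mu^i\|_1<\infty$. Put $u=w+\sum iD\mu^i$. Since $|h_tf_i|\le D\mu^i$, the series $\sum h_tf_i$ converges for $\|\cdot\|_u$, uniformly in $t$.
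\end{proof}

We now construct liftings. The scheme of the proof is borrowed from Hanner's characterization of ANRs by small deformations \cite{Han}. The points of the Kakutani space of a principal ideal need not define bounded functionals, and we use the deformation twice: first to make them bounded, and then to control the norm of the lifting.

\begin{prop}\label{PropLifting}
Let $P$ be a separable Banach lattice. If $\Sigma(P)$ is an absolute extensor and $P$ has a $\lambda$-summable deformation, then $P$ is $\lambda^+$-projective.
\end{prop}

\begin{proof}
Let $(\phi_t)$, $(x_l)$ and $m(s)$ be as in Definition \ref{DefDeformation}. Let $Q\colon X\To X/J$ be a quotient map, $T\colon P\To X/J$ a nonzero homomorphism with $\|T\|\le1$, and $\eps>0$.

\emph{Step 1. Representation.} Let $P_0=\{p_i:i\in\N\}$ be a dense $\mathbb Q$-linear sublattice of $P$ containing every $x_l$. Choose $w_i\in P_+$ such that $t\mapsto\phi_tp_i$ is continuous into $P_{w_i}$, and an upper bound $w_i'$ of $\{\phi_tw_i:t\in[0,1]\}$. Choose $z_l\in X_+$ and $b_i\in X$ with
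$$Qz_l=Tx_l,\qquad\|z_l\|\le1+\eps,\qquad Qb_i=Tp_i.$$
Take $e\in X_+$ with $\|e\|\le1$ such that $X_e$ contains all the $z_l$, all the $b_i$ and a preimage of each $Tw_i'$. Identify $X_e$ with $C(K)$. The closed ideal $J\cap X_e$ of $C(K)$ consists of the functions that vanish on some closed set $K_0$. Hence $Q(X_e)$, which is the principal ideal generated by $Qe$, is identified with $C(K_0)$.

For $\omega\in K_0$ and $t\in(0,1]$ define
$$c(\omega,t)(x)=(T\phi_tx)(\omega)\qquad(x\in P).$$
By \eqref{EqSummable} this makes sense, $c(\omega,t)\in\Sigma(P)$, and $c$ is norm bounded on $K_0\times[s,1]$ for each $s>0$. Each map $t\mapsto T\phi_tp_i$ is continuous from $[0,1]$ into $C(K_0)$, so $c$ is weak$^*$ continuous. Extending it successively to the sets $K\times[1/n,1]$, we obtain a continuous map $c\colon K\times(0,1]\To\Sigma(P)$. It is norm bounded on compact sets.

\emph{Step 2. The second deformation.} Put $L_n=[\frac1{n+1},\frac1n]$ and $M_n=m(\frac1{n+1})$. Since $T\phi_sx_l\to Tx_l$ in $C(K_0)$ as $s\to0$, there is a continuous $\kappa\colon(0,1]\To(0,1]$ with $\kappa(t)\le t$ such that, for $\omega\in K_0$,
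\begin{equation}\label{EqU1}
c(\omega,\kappa(t))(x_l)<z_l(\omega)+\eps\qquad(t\in L_n,\ l\le M_n).
\end{equation}
Define a continuous map $\beta\colon K\times(0,1]\To\Sigma(P)$ by $\beta(\omega,t)=c(\omega,\kappa(t))\circ\phi_t$. We have
$$|\phi_{\kappa(t)}\phi_tp_i-p_i|\le\|\phi_tp_i-p_i\|_{w_i}\,w_i'+\|\phi_{\kappa(t)}p_i-p_i\|_{w_i}\,w_i .$$
Therefore $\beta(\omega,t)(p_i)\to b_i(\omega)$ as $t\to0$, uniformly on $K_0$. So there are numbers $\eta_{i,n}$ with $\lim_n\eta_{i,n}=0$ such that, for $\omega\in K_0$,
\begin{equation}\label{EqU2}
|\beta(\omega,t)(p_i)-b_i(\omega)|<\eta_{i,n}\qquad(t\in L_n,\ i\le n).
\end{equation}
By compactness, for each $n$ both \eqref{EqU1} and \eqref{EqU2} hold for all $\omega$ in an open set $U_n\supseteq K_0$. Take continuous functions $g_n\colon K\To[0,1]$ equal to $0$ on $K_0$ and to $1$ outside $U_n$, and put $\tau=\sup_ng_n/n$. Then $\tau$ is continuous and vanishes on $K_0$, and $\tau(\omega)<1/n$ implies $\omega\in U_n$.

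\emph{Step 3. The lifting.} For $x\in P_0$ and $\omega\in K$ let
$$\hat Tx(\omega)=\begin{cases}(1-\tau(\omega))\,\beta(\omega,\tau(\omega))(x)&\text{if }\tau(\omega)>0,\\ \lim_{t\to0}\beta(\omega,t)(x)&\text{if }\tau(\omega)=0.\end{cases}$$
If $\tau(\omega)=0$, then $\omega$ lies in every $U_n$, so for $x=p_i$ the limit exists and equals $b_i(\omega)$. If $\frac1{n+1}\le\tau(\omega)<\frac1n$ with $n\ge i$, then
$$|\hat Tp_i(\omega)-b_i(\omega)|\le\eta_{i,n}+\|b_i\|_e/n.$$
Hence $\hat Tp_i$ is continuous and agrees with $b_i$ on $K_0$. Thus $\hat T\colon P_0\To X_e$ is $\mathbb Q$-linear, preserves the lattice operations and satisfies $Q\hat T=T$ on $P_0$.

Let $x\in P_0\cap B_P$, and take $\mu$ as in \eqref{EqSummable}. For $\omega\in U_n$ and $t\in L_n$, \eqref{EqU1} gives
$$|\beta(\omega,t)(x)|\le\sum_{l\le M_n}\mu_l(z_l(\omega)+\eps).$$
Consequently $|\hat Tx(\omega)|\le\sum_l\mu_lz_l(\omega)+\lambda\eps$ at every point of $K$, where the series may be infinite. By compactness there is $N$ with $|\hat Tx|\le\sum_{l\le N}\mu_lz_l+2\lambda\eps e$. So $\|\hat Tx\|\le\lambda(1+3\eps)$, and $\hat T$ extends to a lifting of $T$ with this bound.
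\end{proof}

A \emph{section} of a surjective homomorphism $\pi$ is a homomorphism $\sigma$ with $\pi\sigma=id$. If $(x_k)$ is dense in $B_P$, the homomorphism $\pi\colon FBL(\N)\To P$ with $\pi\delta_k=x_k$ maps the open unit ball onto the open unit ball. So it has a section of norm at most $\lambda$ whenever $P$ is $\lambda$-projective.

\begin{thm}\label{ThmGeneral}
Let $P$ be a separable Banach lattice and $\lambda\ge1$. Then $P$ is $\lambda^+$-projective if and only if $\Sigma(P)$ is an absolute extensor and $P$ has a $\lambda'$-summable deformation for every $\lambda'>\lambda$. In particular, $P$ is $\infty$-projective if and only if $\Sigma(P)$ is an absolute extensor and $P$ has a $\lambda$-summable deformation for some $\lambda$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{PropLifting}. Suppose that $P$ is $\lambda^+$-projective. For $K_0$ closed in a compact space $K$, continuous maps $K_0\To\Sigma(P)$ correspond to homomorphisms $P\To C(K_0)$, and these lift to $C(K)$. So $\Sigma(P)$ is an absolute extensor.

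Let $\pi$ be as above, and let $\sigma$ be a section with $\|\sigma\|<\lambda'$. By Lemma \ref{LemStandard}, $\phi_t=\pi h_t\sigma$ is a deformation. For $x\in B_P$, Lemma \ref{LemDom} gives $\mu$ with $\|\mu\|_1<\lambda'$ and $|\sigma x|\le D\mu$. Then $|\phi_tx|\le\sum_{l\le1/s}\mu_l|x_l|$ for $t\ge s$.
\end{proof}

\begin{cor}\label{CorCompact}
Let $K$ be a compact metrizable ANR. Suppose that $C(K)$ is given an equivalent lattice norm whose unit ball is the closed solid convex hull of a norm compact set. Then it is $1^+$-projective. In particular, $FBL[G]$ is $1^+$-projective if $G$ is finite-dimensional.
\end{cor}

\begin{proof}
The cone over $K$ is an absolute retract, so $\Sigma(C(K))$ is an absolute extensor. Put $u=1/\|1\|\in C(K)$, and let $g_1,\dots,g_N$ be an $\eps$-net of the compact set for $\|\cdot\|_u$. Every $x$ in the unit ball satisfies $|x|\le\sum\nu_l|g_l|+2\eps u$ for some probability vector $\nu$. Hence the constant deformation is $(1+2\eps)$-summable.

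Finally, $FBL[G]$ is the lattice of continuous functions on the unit sphere of $G^*$ \cite{dPW,ART}, and its unit ball is the closed solid convex hull of $\delta_G(B_G)$ \cite{Oik}.
\end{proof}

\section{Structure of $1^+$-projective Banach lattices}\label{SecStructure}

In \eqref{EqSummable} the image of one $x_k$ may be dominated by quite different terms of the sequence. We show in this section that, when $P$ is $1^+$-projective, a new sequence can be found in which each term dominates its own images up to a factor $1+\eps$.

Let $P$ be separable, let $(x_k)$ be dense in $B_P$, put $F=FBL(\N)$, and let $\pi\colon F\To P$ be given by $\pi\delta_k=x_k$. We need two lemmas. The first is a standard cutoff argument.

\begin{lem}\label{LemCutoff}
Let $J$ be a closed ideal of a separable Banach lattice $X$, let $d_1,\dots,d_r\in J$ and $\eta>0$. There is a homomorphism $\chi\colon X\To X$ such that $|\chi x|\le|x|$ and $x-\chi x\in J$ for all $x$, and $\|\chi d_i\|\le\eta$ for all $i$.
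\end{lem}

\begin{proof}
Let $d=\sum|d_i|$. Take $e\in X_+$ with $\|e\|\le1$ such that $X_e=C(K)$ is dense and contains $d$. On $C(K)$ let $\chi$ be multiplication by $(1-d/\eta)^+$. Then $|\chi x|\le|x|$, $|x-\chi x|\le\|x\|_e\,d/\eta$ and $|\chi d_i|\le\eta e$. Extend $\chi$ by continuity.
\end{proof}

The second lemma enlarges a positive vector slightly, so that it almost dominates everything that two given sections can produce from it.

\begin{lem}\label{LemMajorant}
Let $0<\theta\le1/2$, and let $\sigma,\sigma'$ be sections of $\pi$ of norm less than $1+\theta^3/6$. For every $v\in P_+$ of norm one there are $y\ge v$ and $\mu,\mu'\in\ell_1^+$ such that $\|y\|,\|\mu\|_1\le1+\theta^2$ and
$$\sigma y\le D\mu,\quad\sigma'y\le D\mu',\quad\pi D\mu\le(1+\theta)y,\quad\pi D\mu'\le(1+\theta)y.$$
\end{lem}

\begin{proof}
Let $a=1+\theta^3/6$ and $v_0=v$. Given $v_i$, use Lemma \ref{LemDom} to choose $\nu_i$ with $\sigma v_i\le D\nu_i$ and $\|\nu_i\|_1\le a\|v_i\|$, and put $v_i'=\pi D\nu_i$. Choose $\nu_i'$ with $\sigma'v_i'\le D\nu_i'$ and $\|\nu_i'\|_1\le a\|v_i'\|$, and put $v_{i+1}=\pi D\nu_i'$. Applying $\pi$ to these inequalities gives $v_i\le v_i'\le v_{i+1}$. Moreover, $\|v_i\|$, $\|\nu_i\|_1$ and $\|\nu_i'\|_1$ are at most $b^{i+1}$, where $b=1+\theta^3/2\ge a^2$.

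The numbers $p_i=\theta(1+\theta)^{-i-1}$, $i\ge0$, have sum one, and
$$\sum_ip_ib^{i+1}=\frac{\theta b}{1+\theta-b}=\frac{1+\theta^3/2}{1-\theta^2/2}\le1+\theta^2.$$
Put $y=\sum p_iv_i$, $\mu=\sum p_i\nu_i$ and $\mu'=\sum p_i\nu_i'$. Then $y\ge v$, $\sigma y\le D\mu$ and $\sigma'y\le D\mu'$. Since $p_i=(1+\theta)p_{i+1}$,
$$\pi D\mu\le\pi D\mu'=\sum_ip_iv_{i+1}\le(1+\theta)y.\qedhere$$
\end{proof}

Let $F'\supseteq F$ be the free Banach lattice over the generators $\delta_k$ together with a second sequence of generators $\xi_k$.

\begin{prop}\label{PropPresentation}
Suppose that $P$ is $1^+$-projective, and let $0<\theta\le1/4$. There is a sequence $(y_k)$ in $P_+$ with $\|y_k\|\le1+\theta$ and the following properties.
\begin{enumerate}[(i)]
\item Every $x\in P$ satisfies $|x|\le\sum\nu_ky_k$ for some $\nu\in\ell_1^+$ with $\|\nu\|_1\le(1+3\theta)\|x\|$.
\item The homomorphism $\pi'\colon F'\To P$ with $\pi'\delta_k=x_k$ and $\pi'\xi_k=y_k$ has a section $\rho$ with $\|\rho\|\le2$ such that the numbers $\|(\rho y_k-|\xi_k|)^+\|$ are less than $7\theta$ and tend to zero.
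\end{enumerate}
\end{prop}

\begin{proof}
For $n\ge1$ let $\theta_n=2^{-n}\theta$, and fix a section $\sigma_n$ of $\pi$ with $\|\sigma_n\|<1+\theta_n^3/6$.

\emph{Step 1. The sequence.} We construct integers $0=m_1<m_2<\cdots$ together with the vectors $y_k$, and we write $I_n=(m_n,m_{n+1}]\cap\N$. Suppose that $m_n$ and the $y_k$ with $k\le m_n$ have been chosen. Take $m_{n+1}>m_n$ so large that
\begin{equation}\label{EqHead}
\|\sigma_{n+1}x-H_{[m_{n+1}]}\sigma_{n+1}x\|\le\theta_{n+1}
\end{equation}
for $x=x_1,\dots,x_{n+1}$ and for $x=y_k$ with $k\le m_n$.

Fix $k\in I_n$. Among the $\gamma\in\ell_1^+$ supported in $[m_n]$, choose one that minimizes
$$(1-\theta_n)\|\gamma\|_1+\|(|x_k|-\pi D\gamma)^+\|,$$
and put $v=(|x_k|-\pi D\gamma)^+$. If $v=0$, let $y_k=0$ and $\mu=\mu'=0$. Otherwise apply Lemma \ref{LemMajorant} to $v/\|v\|$, $\theta_n$, $\sigma_n$ and $\sigma_{n+1}$, and call the resulting vector $y_k$. In both cases we have $\mu,\mu'$, depending on $k$, with
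\begin{equation}\label{EqStable}
\sigma_ny_k\le D\mu,\quad\sigma_{n+1}y_k\le D\mu',\quad\pi D\mu,\ \pi D\mu'\le(1+\theta_n)y_k .
\end{equation}
We claim that
\begin{equation}\label{EqSingular}
\mu([m_n])\le\theta_n .
\end{equation}
We may assume $v\neq0$. Then $v\le\|v\|y_k\le\|v\|\pi D\mu$. Compare $\gamma$ with $\gamma+\|v\|\mu1_{[m_n]}$. Minimality gives
$$1\le(1-\theta_n)\mu([m_n])+\mu(\N\setminus[m_n])\le1+\theta_n^2-\theta_n\mu([m_n]),$$
which proves the claim.

The minimum above is at most $1$. Hence $|x_k|\le\pi D\gamma+\|v\|y_k$ with $\|\gamma\|_1+\|v\|\le(1-\theta_n)^{-1}$. By induction, every $|x_k|$ is dominated by a sum $\sum\nu_ly_l$ with
$$\|\nu\|_1\le\prod_n(1-\theta_n)^{-1}\le(1-\theta)^{-1}.$$
By Lemma \ref{LemDom}, every $x\in P$ satisfies $|x|\le\sum\alpha_k|x_k|$ with $\alpha\in\ell_1^+$ and $\|\alpha\|_1\le(1+\theta)\|x\|$. This proves (i).

\emph{Step 2. The section.} We define sections $\rho_n$ of $\pi'$, starting from $\rho_0=\sigma_1$. Given $\rho_{n-1}$, the vectors $\rho_{n-1}y_k-\xi_k$ lie in $\ker\pi'$. Lemma \ref{LemCutoff} gives $\chi_n\colon F'\To F'$ with $|\chi_nf|\le|f|$, $\pi'\chi_n=\pi'$ and
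$$\|\chi_n(\rho_{n-1}y_k-\xi_k)\|\le\theta_n\qquad(k\in I_n).$$
Define a homomorphism $\Theta_n\colon F\To F'$ by
$$\Theta_n\delta_l=\begin{cases}\rho_{n-1}x_l&\text{if }l\le m_n,\\ \chi_n\rho_{n-1}x_l&\text{if }l>m_n,\end{cases}$$
and put $\rho_n=\Theta_n\sigma_n$. Since $\pi'\Theta_n=\pi$, this is a section of $\pi'$. Since $\|\Theta_n\|\le\|\rho_{n-1}\|$, all the $\rho_n$ and $\Theta_n$ have norm at most $2$.

Fix $k\in I_n$ and let $r_j=\|(\rho_jy_k-|\xi_k|)^+\|$. We estimate $r_n$, then $r_{n+1}$, and then the later terms. By \eqref{EqStable},
$$\rho_ny_k\le\Theta_nD\mu\le\rho_{n-1}\pi D(\mu1_{[m_n]})+(1+\theta_n)\chi_n\rho_{n-1}y_k .$$
The first summand has norm at most $2\theta_n$ by \eqref{EqSingular}. Also $\|\chi_n\rho_{n-1}y_k\|\le4$ and
$$\chi_n\rho_{n-1}y_k\le|\xi_k|+|\chi_n(\rho_{n-1}y_k-\xi_k)|.$$
Hence $r_n\le7\theta_n$. Next, \eqref{EqStable} gives
$$\rho_{n+1}y_k\le\Theta_{n+1}D\mu'\le\rho_n\pi D\mu'\le(1+\theta_n)\rho_ny_k,$$
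so $r_{n+1}\le11\theta_n$.

Finally, $\Theta_j$ and $\rho_{j-1}\pi$ agree on the range of $H_{[m_j]}$, and $\rho_j-\rho_{j-1}=(\Theta_j-\rho_{j-1}\pi)\sigma_j$. For $j\ge2$, \eqref{EqHead} therefore yields
$$\|\rho_jx-\rho_{j-1}x\|\le4\theta_j\qquad\text{for }x\in\{x_1,\dots,x_j\}\cup\{y_l:l\le m_{j-1}\}.$$
It follows that $(\rho_j)$ converges pointwise to a section $\rho$ of $\pi'$. The same inequality applies to $y_k$ for $j\ge n+2$, so
$$\|(\rho y_k-|\xi_k|)^+\|\le11\theta_n+\sum_{j\ge n+2}4\theta_j=13\theta_n .$$
This proves (ii).
\end{proof}

\begin{thm}\label{ThmStructure}
A separable Banach lattice $P$ is $1^+$-projective if and only if $\Sigma(P)$ is an absolute extensor and, for every $\eps>0$, there are a sequence $(y_k)$ in $B_P\cap P_+$ and a deformation $(\phi_t)$ of $P$ such that:
\begin{enumerate}[(a)]
\item every $x\in B_P$ satisfies $|x|\le\sum\nu_ky_k$ for some $\nu\in\ell_1^+$ with $\|\nu\|_1\le1+\eps$;
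\item $\phi_ty_k\le(1+\eps)y_k$ for all $t$ and $k$;
\item for every $s\in(0,1]$ there are $u\in P_+$ and scalars $\alpha_k\to0$ such that $\phi_ty_k\le\alpha_ku$ for all $t\ge s$ and all $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), (b) and (c). Choose $u_n\in B_P\cap P_+$ and integers $k_n$ such that $\phi_ty_k\le2^{-n}\eps u_n$ for $t\ge1/n$ and $k>k_n$. For $x$ and $\nu$ as in (a) and $t\ge1/n$,
$$|\phi_tx|\le(1+\eps)\Big(\sum_{k\le k_n}\nu_ky_k+2^{-n}\eps u_n\Big).$$
So the deformation is $(1+\eps)(1+2\eps)$-summable with respect to the sequence $y_1,u_1,y_2,u_2,\dots$, and Theorem \ref{ThmGeneral} applies.

Conversely, let $P$ be $1^+$-projective. Then $\Sigma(P)$ is an absolute extensor by Theorem \ref{ThmGeneral}. Take $(y_k)$ and $\rho$ from Proposition \ref{PropPresentation}, with $\theta\le56^{-2}$. Enumerate the generators of $F'$ as $(g_l)$, let $(h_t)$ be the corresponding deformation of Lemma \ref{LemStandard}, and put
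$$\phi_t=\pi'h_t\rho,\qquad u_s=\sum_{l\le1/s}|\pi'g_l| .$$
By Lemma \ref{LemDom},
\begin{equation}\label{EqBounded}
|\phi_tx|\le3\|x\|u_s\qquad(x\in P,\ t\ge s).
\end{equation}
The same lemma gives $\rho y_k\le|\xi_k|+\sum_l\kappa_{kl}|g_l|$ with $\kappa_{kl}\ge0$, where the sums $\alpha_k=\sum_l\kappa_{kl}$ are at most $7\theta$ and tend to zero. For $t\ge s$ and $k$ large enough in terms of $s$ we have $h_t\xi_k=0$, and so $\phi_ty_k\le\alpha_ku_s$. For all $t$ and $k$ we have $\phi_ty_k\le y_k+e_k$, where $e_k=\sum_l\kappa_{kl}|\pi'g_l|$ has norm at most $2\alpha_k$.

It remains to absorb the errors $e_k$. By Proposition \ref{PropPresentation}(i) there is a matrix $S$ with nonnegative entries such that
$$e_k\le\sqrt\theta\sum_lS_{kl}y_l,\qquad\sum_lS_{kl}\le4\alpha_k/\sqrt\theta\le28\sqrt\theta\le1/2 .$$
Let $S$ act on bounded sequences in $P$, write $y=(y_k)$, and put $\tilde y=\sum_{j\ge0}S^jy$. Then $\tilde y_k\ge y_k$ and $\|\tilde y_k\|\le(1+\theta)/(1-28\sqrt\theta)$. Coordinatewise,
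$$\phi_t\tilde y\le\sum_{j\ge0}S^j(y+\sqrt\theta\,Sy)\le(1+\sqrt\theta)\tilde y .$$
Moreover $\tilde y_k-y_k=(S\tilde y)_k\to0$ in norm, so $(\tilde y_k)$ satisfies (c) by \eqref{EqBounded}. If $\theta$ is small enough, a scalar multiple of $(\tilde y_k)$ is the required sequence.
\end{proof}

\section{Projectivity of $FBL[E]$}\label{SecFBL}

We call an operator \emph{approximable} if it is a limit of finite rank operators, uniformly on compact sets. Every operator defined on a space with the approximation property is approximable. We start with a necessary condition, which also follows from \cite{Oik}.

\begin{lem}\label{LemAP}
Every $\infty$-projective Banach lattice has the approximation property.
\end{lem}

\begin{proof}
For finite $B$, the range of $H_B$ has a strong unit by Lemma \ref{LemDom}. So it is isomorphic to a $C(K)$-space and has the approximation property. Hence so does $FBL(A)$. An $\infty$-projective lattice is isomorphic to a complemented subspace of some $FBL(A)$.
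\end{proof}

Let $(x_\gamma)_{\gamma\in\Gamma}$ be dense in $B_E$, and let $\pi\colon FBL(\Gamma)\To FBL[E]$ be given by $\pi\delta_\gamma=\delta_Ex_\gamma$. The quotient of $FBL[\ell_1(\Gamma)]$ by the closed ideal generated by the kernel of the quotient map $\ell_1(\Gamma)\To E$ has the universal property of $FBL[E]$. Thus $\pi$ is an isometric quotient map.

\begin{lem}\label{LemLinear}
Let $\sigma$ be a section of $\pi$ with $\|\sigma\|<1+\eta$, and let $v\in E$. There is $\mu\in\ell_1^+(\Gamma)$ with $\|\mu\|_1\le(1+\eta)\|v\|$ such that $\|\pi H_A\sigma\delta_Ev\|\le\mu(A)$ for every $A\subseteq\Gamma$, and $v=\sum\tau_\gamma x_\gamma$ for some scalars with $|\tau_\gamma|\le\mu_\gamma$.
\end{lem}

\begin{proof}
Choose $\mu$ with $|\sigma\delta_Ev|\le D\mu$ by Lemma \ref{LemDom}. The first assertion is clear. Applying $\pi$ and evaluating at $x^*\in E^*$ gives $|x^*(v)|\le\sum\mu_\gamma|x^*(x_\gamma)|$. By the Hahn--Banach theorem, $v$ lies in the compact convex set $\{\sum\tau_\gamma x_\gamma:|\tau_\gamma|\le\mu_\gamma\}$.
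\end{proof}

Recall that a projection $R$ on $E$ is an \emph{$L$-projection} if $\|x\|=\|Rx\|+\|x-Rx\|$ for all $x$. Any two $L$-projections commute, and they form a complete Boolean algebra \cite[Theorem I.1.10]{HWW}.

\begin{prop}\label{PropSum}
If $FBL[E]$ is $1^+$-projective, then $E$ is isometric to an $\ell_1$-sum of separable spaces.
\end{prop}

\begin{proof}
Fix sections $\sigma_n$ with $\|\sigma_n\|<1+1/n$. Each element of $FBL(\Gamma)$ is fixed by $H_A$ for some countable $A$. Hence every countable subset of $\Gamma$ lies in a countable set $A$ such that $H_A$ fixes $\sigma_n\delta_Ex_\gamma$ for all $n$ and all $\gamma\in A$. Let $E_A$ be the closed span of $\{x_\gamma:\gamma\in A\}$. The operators $S_n=\pi H_A\sigma_n\delta_E$ agree with $\delta_E$ on $E_A$.

Fix $x\in E$, $0<\theta<1$ and $\alpha>0$. Choose $a\in E_A$ such that $(1-\theta)\|a\|+\|x-a\|$ is at most $\|x\|$ and is within $\alpha$ of its infimum over $E_A$. Apply Lemma \ref{LemLinear} to $v=x-a$ and $\sigma_n$, and compare $a$ with $a+\sum_{\gamma\in A}\tau_\gamma x_\gamma$. We get
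$$\|v\|-\alpha\le(1-\theta)\mu(A)+\mu(\Gamma\setminus A)\le(1+1/n)\|v\|-\theta\mu(A).$$
Therefore
$$\|S_nx-\delta_Ea\|=\|S_nv\|\le\mu(A)\le(\alpha+\|x\|/n)/\theta .$$
As $\alpha$ is arbitrary, $(S_nx)$ converges to $\delta_ERx$ for some $Rx\in E_A$, and $\|Rx-a\|\le\alpha/\theta$. The map $R$ is a linear projection onto $E_A$. Letting first $\alpha\to0$ and then $\theta\to0$, we obtain $\|Rx\|+\|x-Rx\|\le\|x\|$. So $R$ is an $L$-projection.

Thus every vector lies in the separable range of an $L$-projection. Take a maximal family $(R_i)$ of nonzero, mutually annihilating $L$-projections with separable ranges. Their pointwise sum $R_\infty$ is an $L$-projection. If $R_\infty\ne id$, choose an $L$-projection $R$ with separable range that fixes a nonzero vector of $\ker R_\infty$. Then $R(id-R_\infty)$ contradicts maximality. Hence $E$ is the $\ell_1$-sum of the ranges of the $R_i$.
\end{proof}

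\begin{prop}\label{PropDual}
If $E$ is separable and $FBL[E]$ is $1^+$-projective, then for every $\eps>0$ the space $E$ is $(1+\eps)$-isomorphic to the dual of a subspace of $c_0$.
\end{prop}

\begin{proof}
Take $\Gamma=\N$, $0<\theta<1$ and $\theta_n=2^{-n}\theta$. Fix sections $\sigma_n$ with $\|\sigma_n\|<1+\theta_n^2$. Choose $0=m_0<m_1<\cdots$ increasing so fast that the operators $S_n=\pi H_{[m_n]}\sigma_n\delta_E$ converge pointwise to $\delta_E$. Put $\omega_l=1-\theta_n$ for $m_{n-1}<l\le m_n$.

For $m_n<k\le m_{n+1}$, choose $\gamma\in\R^{m_n}$ minimizing
$$\sum_{l\le m_n}\omega_l|\gamma_l|+\Big\|x_k-\sum_{l\le m_n}\gamma_lx_l\Big\| ,$$
and put $v_k=x_k-\sum\gamma_lx_l$. Let $y_k=v_k/\|v_k\|$, or $y_k=0$ if $v_k=0$. Let $q\colon\ell_1\To E$ be the contraction that sends the $k$-th unit vector to $y_k$.

The minimum above is at most $1$. By induction on $n$, each $x_k$ with $k\le m_{n+1}$ has a preimage under $q$ of norm at most $\prod_{j\le n}(1-\theta_j)^{-1}$, which is at most $(1-\theta)^{-1}$. Hence $E$ is $(1-\theta)^{-1}$-isomorphic to $\ell_1/\ker q$. It remains to prove that $\ker q$ is weak$^*$ closed.

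Let $1\le j\le n$ and $m_n<k\le m_{n+1}$. Apply Lemma \ref{LemLinear} to $v_k$ and $\sigma_j$, and compare $\gamma$ with $(\gamma_l+\tau_l)_{l\le m_n}$. Since $\omega_l\le1-\theta_j$ for $l\le m_j$,
$$\|v_k\|\le\sum_{l\le m_n}\omega_l\mu_l+\sum_{l>m_n}\mu_l\le(1+\theta_j^2)\|v_k\|-\theta_j\mu([m_j]).$$
It follows that $\|S_jy_k\|\le\theta_j$ for all $k>m_j$.

Now let $(z^i)$ be a sequence in the unit ball of $\ker q$ that converges coordinatewise to $z$. For every $j$,
$$\|S_jqz\|=\lim_i\|S_jq(z-z^i)\|\le2\theta_j .$$
Letting $j\to\infty$ gives $qz=0$. By the Krein--\v Smulian theorem, $\ker q$ is weak$^*$ closed.
\end{proof}

The converse rests on an argument that is familiar from the theory of $M$-ideals; compare \cite[Chapter VI]{HWW} and \cite{GK}.

\begin{lem}\label{LemFactor}
Let $Y$ be a subspace of $c_0$, let $T\colon Y^*\To X$ be an approximable contraction into a Banach space, and let $\eps>0$. There are finite rank operators $A_i$ such that $Tx=\sum_iA_ix$ and $\sum_i\|A_ix\|\le(1+\eps)\|x\|$ for all $x\in Y^*$.
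\end{lem}

\begin{proof}
Let $e_k\in Y^*$ be the coordinate functionals. Since $Y^*=\ell_1/Y^\perp$, the map $S\mapsto(Se_k)$ embeds the operators from $Y^*$ to $X$ isometrically into $\ell_\infty(X)$. It takes $W=Y\otimes X$ into $c_0(X)$. Each $\xi\in\ell_1(X^*)=c_0(X)^*$ defines a functional $\langle S,\xi\rangle=\sum\xi_k(Se_k)$ that is continuous for uniform convergence on compact sets.

If $\xi$ annihilates $W$, then $\sum\xi_k(x)e_k=0$ for every $x\in X$. So $\xi$ annihilates all finite rank operators, and hence $T$. By the Hahn--Banach theorem, $|\langle T,\xi\rangle|\le\|\xi|_W\|$ for every $\xi\in\ell_1(X^*)$. By separation, $T$ can be approximated in norm on any finite set of the $e_k$ by elements of $B_W$.

We may therefore choose $S_n\in B_W$ and $0=k_0<k_1<\cdots$ with
$$\|S_ne_k-Te_k\|\le2^{-n}\quad(k\le k_{n-1}),\qquad\|S_ne_k\|\le2^{-n}\quad(k>k_n).$$
Fix an integer $L\ge4/\eps$. Let $R_0=0$, let $R_i$ be the average of the $S_n$ with $(i-1)L<n\le iL$, and put $A_i=R_i-R_{i-1}$.

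Let $k_{N-1}<k\le k_N$. Compare $(S_ne_k)_n$ with the sequence that equals $0$ for $n\le N$ and $Te_k$ for $n>N$. The norms of the differences add up to at most $2$. The block averages of the second sequence are increasing multiples of $Te_k$, so their total variation is at most $1$. Hence $\sum_i\|A_ie_k\|\le1+4/L$ and $\sum_iA_ie_k=Te_k$. The closed absolutely convex hull of the $e_k$ is $B_{Y^*}$, and the lemma follows.
\end{proof}

\begin{thm}\label{ThmFBL}
For a Banach space $E$, the following are equivalent.
\begin{enumerate}
\item $FBL[E]$ is $1^+$-projective.
\item The operator $\delta_E$ is approximable, and $E$ is isometric to an $\ell_1$-sum of spaces each of which is, for every $\eps>0$, $(1+\eps)$-isomorphic to the dual of a subspace of $c_0$.
\item For every $\eps>0$ there is a factorization $\delta_E=BA$ through an $\ell_1$-sum of finite-dimensional spaces, with $\|A\|\|B\|\le1+\eps$.
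\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{LemAP}, $\delta_E$ is approximable. By Proposition \ref{PropSum}, $E$ is an $\ell_1$-sum of separable spaces $E_i$. Each $FBL[E_i]$ is a retract of $FBL[E]$ through contractive homomorphisms, so it is $1^+$-projective. Proposition \ref{PropDual} applies to it.

(2)$\Rightarrow$(3). Apply Lemma \ref{LemFactor} to the restriction of $\delta_E$ to each summand. The finite rank operators obtained in this way define an operator $A$ from $E$ into the $\ell_1$-sum of their ranges. Let $B$ be summation.

(3)$\Rightarrow$(1). Let $T\colon FBL[E]\To X/J$ be a homomorphism, and let $B$ be defined on $(\sum G_i)_{\ell_1}$. By Corollary \ref{CorCompact}, each restriction $TB|_{G_i}$ lifts to an operator into $X$ of norm at most $(1+\eps)\|T\|\|B\|$. These operators define a lifting $U$ of $TB$ with the same bound. The homomorphism that extends $UA$ lifts $T$ and has norm at most $(1+\eps)^2\|T\|$.
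\end{proof}

\begin{cor}\label{CorAP}
Let $E$ have the approximation property. Then $FBL[E]$ is $1^+$-projective if and only if, for every $\eps>0$, the identity of $E$ factors with constant $1+\eps$ through an $\ell_1$-sum of finite-dimensional spaces.
\end{cor}

\begin{proof}
Such a factorization gives condition (3) of Theorem \ref{ThmFBL}. Conversely, use condition (2) and apply Lemma \ref{LemFactor} to the identity of each summand.
\end{proof}

\section{Examples and applications}\label{SectionApplications}

We first apply Theorem \ref{ThmGeneral} to show that, in the absence of $\ell_1$, the only projective lattices are the $C(K)$-spaces already known.

\begin{thm}\label{ThmDichotomy}
Let $P$ be a separable $\infty$-projective Banach lattice. Then either $P$ is lattice isomorphic to $C(K)$ for some ANR $K$, or $P$ contains a complemented copy of $\ell_1$.
\end{thm}

\begin{proof}
Suppose that $0$ is not in the weak$^*$ closure of the norm one elements of $\Sigma(P)$. Then there is $u\in P_+$ with $c(u)\ge\|c\|$ for all $c\in\Sigma(P)$. Since $P$ embeds as a sublattice of $FBL(\N)$, the set $\Sigma(P)$ separates its points. Hence $|x|\le\|x\|u$ for every $x$. So $P$ is lattice isomorphic to some $C(K)$, and $K$ is an ANR by the proof of \cite[Proposition 11.7]{dPW}.

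Otherwise $\Sigma(P)$ contains a weak$^*$ null sequence $(c_n)$ of norm one elements. Take a $\lambda$-summable deformation, with $(x_l)$ and $m(s)$ as in Definition \ref{DefDeformation}. Passing to a subsequence, choose inductively $t_n>0$ and integers $0=M_0<M_1<\cdots$ such that
$$c_n(x_l)\le2^{-n}\quad(l\le M_{n-1}),\qquad\|c_n\circ\phi_{t_n}\|>1/2,\qquad M_n\ge m(t_n).$$
For $x\in B_P$, \eqref{EqSummable} gives
$$|c_n(\phi_{t_n}x)|\le2^{-n}\lambda+\sum_{M_{n-1}<l\le M_n}\mu_l .$$
So the series $\sum c_n\circ\phi_{t_n}$ is weakly unconditionally Cauchy in $P^*$, and it does not converge. By the theorems of Bessaga and Pe\l czy\'nski \cite[Section 2.e]{LT}, $P^*$ contains $c_0$ and $P$ contains a complemented copy of $\ell_1$.
\end{proof}

The second alternative is impossible for AM-spaces and for $p$-convex lattices with $p>1$, because their duals do not contain $c_0$. The lattices $FBL\langle\mathbb L\rangle$ are lattice isomorphic to AM-spaces \cite{AMRR2}. For countable $\mathbb L$, the theorem of \cite{AMRR} quoted in the introduction is thus a case of Theorem \ref{ThmDichotomy}.

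\bigskip

Next we show that approximability cannot be omitted from Theorem \ref{ThmFBL}. The argument is Grothendieck's factorization of compact sets, applied to Szankowski's Banach lattice without the approximation property \cite{Sza}. Duals of subspaces of $c_0$ are separable and have the Schur property, so this also provides the example asked for in \cite{AMR}.

\begin{prop}
There is a subspace $Y$ of $c_0$ such that $FBL[Y^*]$ is not $\infty$-projective.
\end{prop}

\begin{proof}
Let $X$ be a Banach lattice with a compact subset $C$ on which the identity cannot be uniformly approximated by finite rank operators. The set $C$ lies in the closed absolutely convex hull of a null sequence $(z_k)$. Choose positive scalars $t_k\to\infty$ with $t_kz_k\to0$, and let $U\colon\ell_1\To X$ send the $k$-th unit vector to $t_kz_k$. The closure $Y$ of $U^*X^*$ is a subspace of $c_0$, and $E=\ell_1/\ker U$ is its dual. The induced operator $T\colon E\To X$ is injective, and $C\subseteq T(C')$ for a compact set $C'\subseteq E$.

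If $FBL[E]$ were $\infty$-projective, then $T$ would be approximable by Lemma \ref{LemAP}, since it factors through $FBL[E]$. As $T$ is injective, $T^*X^*$ is weak$^*$ dense in $E^*$, and so it is dense for uniform convergence on compact sets. Hence $T$ could be approximated uniformly on $C'$ by operators $ST$, with $S\colon X\To X$ of finite rank. This contradicts the choice of $C$.
\end{proof}

We finish with the Lipschitz-free space $\mathcal F(M)$ over a compact metric space $M$. Recall that $M$ is \emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz image of a compact subset of $\R$ of positive measure. We use three known results.
\begin{itemize}
\item The space $\mathcal F(M)$ has the Schur property if and only if $M$ is purely $1$-unrectifiable, and in that case it is isometric to the dual of the little Lipschitz space $lip_0(M)$ \cite{AGPP}.
\item For every $\eps>0$, $lip_0(M)$ is $(1+\eps)$-isomorphic to a subspace of $c_0$ \cite[Theorem 6.6]{Kal}.
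\item If $M$ is doubling, then $\mathcal F(M)$ has the bounded approximation property \cite{LP}.
\end{itemize}

\begin{cor}
Let $M$ be a compact doubling metric space, for instance a compact subset of $\R^n$. The following are equivalent.
\begin{enumerate}
\item $FBL[\mathcal F(M)]$ is $1^+$-projective.
\item $FBL[\mathcal F(M)]$ is $\infty$-projective.
\item $M$ is purely $1$-unrectifiable.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). By \cite{AMR}, (2) implies that $\mathcal F(M)$ has the Schur property, which gives (3). Under (3), the results just quoted show that $\mathcal F(M)$ satisfies condition (2) of Theorem \ref{ThmFBL}.
\end{proof}

\end{document}
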